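\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tD}{\widetilde D}
\newcommand{\Renyi}{R\'enyi~}

\title{Exact asymptotics of the integral R\'enyi divergence of order $\alpha>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirche and Tomamichel constructed a quantum \Renyi divergence by integrating hockey-stick divergences, and proved that for $\alpha>1$ it regularizes to the sandwiched \Renyi divergence. We determine its value on $n$ copies up to a vanishing error. For every non-commuting pair of finite-dimensional states with finite divergence, it equals $n$ times the sandwiched divergence, minus $\frac12\log n$, plus an explicit constant, plus $o(1)$. The proof rests on a local limit theorem for the quantum hockey-stick divergence, whose limit is computed from finitely many harmonic oscillators. As an application we find the prefactor of the optimal success probability in the strong converse regime of hypothesis testing. It is of order $n^{-1/2}$ for non-commuting states, in contrast to the classical order $n^{-1/(2\alpha)}$, and we give its exact constant under a non-lattice condition. We also determine the measured \Renyi divergence of $n$ copies up to a bounded term.
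\end{abstract}

\section{Introduction}

Many quantities in quantum information theory acquire a simple form only after regularization. The limit identifies an exponent, but it discards the subleading terms, and these can depend on non-commutativity in ways that the exponent does not show. This work is about those terms for the \Renyi divergence defined from the hockey-stick divergence $E_\gamma(\rho\|\sigma)=\tr(\rho-\gamma\sigma)_+$. Following Frenkel's formula for the relative entropy~\cite{frenkel}, Hirche and Tomamichel~\cite{HT} studied
\begin{align}
 Q_\alpha(\rho\|\sigma)&=1+\alpha(\alpha-1)\int_1^\infty \Big(\gamma^{\alpha-2}E_\gamma(\rho\|\sigma)+\gamma^{-\alpha-1}E_\gamma(\sigma\|\rho)\Big)\dd\gamma, \label{eq:def}\\
 D_\alpha(\rho\|\sigma)&=\frac{1}{\alpha-1}\log Q_\alpha(\rho\|\sigma).
\end{align}
Their main theorem on this quantity states that $\frac1nD_\alpha(\rho^{\otimes n}\|\sigma^{\otimes n})$ tends to the Petz \Renyi divergence $\overline D_\alpha$ when $\alpha<1$, and to the sandwiched \Renyi divergence $\tD_\alpha$ of~\cite{MDSFT,WWY} when $\alpha>1$.

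The case $\alpha<1$ has since been refined completely. Cheng and Liu~\cite{CL} compared the optimal error in state discrimination with a harmonic mean of the Nussbaum--Szko{\l}a distributions. Nuradha, Bhalerao, Hirche, Wilde and Xu~\cite{NBHWX} sharpened the comparison and obtained the exact prefactor in the Chernoff bound. They also showed that, for non-commuting states, $D_\alpha(\rho^{\otimes n}\|\sigma^{\otimes n})-n\overline D_\alpha(\rho\|\sigma)$ converges exponentially fast to a constant, which they determined.

For $\alpha>1$, a trace formula for $Q_\alpha$ was conjectured by Beigi, Hirche and Tomamichel~\cite{BHT}, who proved it for integer orders, and was established in general by Liu, Hirche and Cheng~\cite{LHC}. The regularization has also been studied on von Neumann algebras~\cite{HMT}. The best estimate for $n$ copies that we are aware of is
\begin{align}
 n\tD_\alpha(\rho\|\sigma)-O(\log n)\;\le\; D_\alpha(\rho^{\otimes n}\|\sigma^{\otimes n})\;\le\; n\tD_\alpha(\rho\|\sigma). \label{eq:known}
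\end{align}
The upper bound is from~\cite{LHC}. The lower bound comes from pinching~\cite{book}, and its constant grows with the number of eigenvalues of $\sigma$. The method used for $\alpha<1$ does not apply here, because the Nussbaum--Szko{\l}a distributions reproduce the Petz divergence and hence give the wrong exponent.

Our main result, stated in Section~\ref{sec:main}, closes the gap in Equation~\eqref{eq:known}. For commuting states the upper bound is an equality. For every other pair with $\rho\ll\sigma$ and every real $\alpha>1$, we show that
\begin{align}
 D_\alpha(\rho^{\otimes n}\|\sigma^{\otimes n})=n\tD_\alpha(\rho\|\sigma)-\frac12\log n+\frac{\log C_\alpha}{\alpha-1}+o(1), \label{eq:main-intro}
\end{align}
where $C_\alpha>0$ is given by a single-letter formula. The correction is thus unbounded, unlike for $\alpha<1$, and the coefficient $\frac12$ depends neither on $\alpha$, nor on the states, nor on the dimension. No assumption on ranks, degeneracies or arithmetic properties of the spectra is needed.

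We obtain Equation~\eqref{eq:main-intro} by integrating a finer statement, a local limit theorem for $E_\gamma(\rho^{\otimes n}\|\sigma^{\otimes n})$ at exponentially large $\gamma$. This has an operational consequence, which we derive in Section~\ref{sec:apps}. Let $P_n(R)$ be the largest probability of accepting $\rho^{\otimes n}$ with a test that accepts $\sigma^{\otimes n}$ with probability at most $e^{-nR}$. Mosonyi and Ogawa~\cite{MO} found the exponent of $P_n(R)$ for $R$ above the relative entropy. Whenever the optimal order $\alpha$ in their formula is finite and the states do not commute, we find
\begin{align}
 P_n(R)=\Theta\Big(n^{-1/2}\,e^{-n\frac{\alpha-1}{\alpha}(R-\tD_\alpha(\rho\|\sigma))}\Big),
\end{align}
with an exact constant under a non-lattice condition. For probability distributions the prefactor is $n^{-1/(2\alpha)}$, as follows from the theorem of Bahadur and Ranga Rao~\cite{BR}, see also~\cite{CN}. Non-commutativity therefore changes the power of $n$. This does not happen in the Chernoff regime~\cite{CL,NBHWX}, nor at fixed error~\cite{CL,GW}. As a second application we show that the measured \Renyi divergence has the same $-\frac12\log n$ correction.

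Several ingredients of the proof are borrowed. The counting formula in Section~\ref{sec:count} is a version, at fixed $\gamma$, of the trace formula of~\cite{BHT,LHC}. The weighted trace used there is the one underlying Haagerup's $L^p$ spaces~\cite{haagerup}. The splitting of the Fourier integral follows the classical proofs of local limit theorems, and the Gaussian limit is of the kind known from quantum central limit theorems~\cite{GVV} and local asymptotic normality~\cite{KG}. The additional work is to control spectral windows of constant width in a weak-type norm, and to find the spectrum of the limiting operator.

\section{The hockey-stick divergence from eigenvalue counting}\label{sec:count}

\subsection{Notation}

We fix $\alpha>1$ and put $\alpha'=\frac{\alpha}{\alpha-1}$. The states $\rho$ and $\sigma$ act on a finite-dimensional space, do not commute, and satisfy the support condition $\rho\ll\sigma$. After restricting the space we have $\sigma>0$. Logarithms are natural. Logarithms and complex powers of a state are taken on its support and are zero on its kernel. We write $\|\cdot\|_p$ for Schatten norms, $D(\cdot\|\cdot)$ for the Umegaki relative entropy, and $\#\{X>\lambda\}$ for the number of eigenvalues of $X$ above $\lambda$. Set
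\begin{align}
 A=\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}},\qquad
 \tQ_\alpha=\tr A^\alpha=e^{\psi(\alpha)},\qquad
 \omega=A^\alpha/\tQ_\alpha,\qquad L=\log\sigma,\qquad K=\log\omega,
\end{align}
so that $\psi(\alpha)=(\alpha-1)\tD_\alpha(\rho\|\sigma)$. Tensor powers are denoted by $\rho_n,\sigma_n,\omega_n$, and $L_n=\log\sigma_n$. The letter $C$ without subscript stands for constants that depend only on $\rho$, $\sigma$ and $\alpha$.

We use $E_\gamma(\rho\|\sigma)=\tr(\rho-\gamma\sigma)_+$ for all $\gamma>0$. Since $E_\gamma(\sigma\|\rho)=\gamma E_{1/\gamma}(\rho\|\sigma)+1-\gamma$, Equation~\eqref{eq:def} becomes
\begin{align}
 Q_\alpha(\rho\|\sigma)=\alpha(\alpha-1)\int_0^\infty\gamma^{\alpha-2}E_\gamma(\rho\|\sigma)\dd\gamma. \label{eq:Q}
\end{align}

The unitary $\sigma^{is}$ commutes with $\rho$ if and only if it commutes with $\omega$. The set $\Gamma$ of all such $s$ is a closed proper subgroup of $\RR$. Hence either $\Gamma=\frac{2\pi}{h}\ZZ$ with $h>0$, or $\Gamma=\{0\}$, in which case we put $h=0$. We let $U$ be uniformly distributed on $[0,h]$, with $U=0$ if $h=0$.

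\subsection{An integral representation}

Consider measurable families $X=(X(u))_{u\in\RR}$ of compact Hermitian operators, which may also depend on a random variable. Define a trace and a distribution function by
\begin{align}
 \tau(X)=\EE\int_\RR e^u\tr X(u)\dd u,\qquad d_X(\lambda)=\EE\int_\RR e^u\,\#\{|X(u)|>\lambda\}\dd u .
\end{align}
By the min-max principle, $0\le X\le Y$ implies $d_X\le d_Y$, and in general
\begin{align}
 d_{X+Y}(\lambda+\lambda')\le d_X(\lambda)+d_Y(\lambda'). \label{eq:fan}
\end{align}
If $M$ does not depend on $u$, integrating one eigenvalue at a time gives
\begin{align}
 X(u)=e^{-u/\alpha}M\quad\implies\quad d_X(\lambda)=\lambda^{-\alpha}\,\EE\|M\|_\alpha^\alpha. \label{eq:hom}
\end{align}
To a bounded continuous function $F:\RR\to\RR$ we associate the family
\begin{align}
 B[F](u)=e^{-u/\alpha}\,\omega^{\frac1{2\alpha}}F(L-u)\,\omega^{\frac1{2\alpha}},
\end{align}
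and $B_n[F]$ is the same family for $\omega_n$ and $L_n$. A translation of $u$ shows that
\begin{align}
 \lambda^\alpha d_{B[F]}(\lambda)=d_{B[F(\,\cdot\,+\alpha\log\lambda)]}(1). \label{eq:shift}
\end{align}
The function relevant to us, and its Fourier transform, are
\begin{align}
 G(x)=\frac{e^{x/\alpha'}}{1+e^x},\qquad \widehat G(s)=\int_\RR G(x)e^{-isx}\dd x=\frac{\pi}{\sin(\frac\pi\alpha+i\pi s)} .
\end{align}
The last equality is Euler's beta integral. Note that $\widehat G$ decays exponentially.

\begin{lemma}\label{lem:count}
For $\gamma>0$ and $\lambda=\gamma\tQ_\alpha^{-1/\alpha}$, we have
\begin{align}
 \gamma^{\alpha-1}\tQ_\alpha^{-1}E_\gamma(\rho\|\sigma)=\lambda^\alpha d_{B[G]}(\lambda).
\end{align}
\end{lemma}
\begin{proof}
We have
\begin{align}
 E_\gamma(\rho\|\sigma)=\gamma\int_0^\infty\#\{\rho-\gamma\sigma>\gamma t\}\dd t
 =\gamma\int_0^\infty\#\big\{(\sigma+t)^{-\frac12}\rho\,(\sigma+t)^{-\frac12}>\gamma\big\}\dd t,
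\end{align}
where the second equality is Sylvester's law of inertia. For $t=e^u$ the last operator equals
$e^{-u/\alpha}G(L-u)^{1/2}A\,G(L-u)^{1/2}$, which has the same eigenvalues as $\tQ_\alpha^{1/\alpha}B[G](u)$. Hence $E_\gamma(\rho\|\sigma)=\gamma\, d_{B[G]}(\lambda)$.
\end{proof}

\subsection{A weak-type inequality}

Non-commutativity will enter through the function
\begin{align}
 m(s)=\|M_s\|_\alpha,\qquad M_s=\omega^{\frac1{2\alpha}}\sigma^{is}\omega^{\frac1{2\alpha}} .
\end{align}
For $n$ copies it is replaced by $m(s)^n$.

\begin{lemma}\label{lem:weak}
Let $F(x)=\int\kappa(s)e^{isx}\dd s$ be real valued with $\kappa$ integrable. Then, for all $\lambda>0$,
\begin{align}
 \lambda^\alpha d_{B[F]}(\lambda)\le\Big(\alpha'\int_\RR|\kappa(s)|\,m(s)\dd s\Big)^\alpha .
\end{align}
\end{lemma}
\begin{proof}
Fix $u_0$. Let $P(u)$ be the spectral projector of $|B[F](u)|$ for $(\lambda,\infty)$ if $u\le u_0$, and zero otherwise. Then $t=\tau(P)$ is finite. With $J=\operatorname{sgn}(B[F])P$ we get
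\begin{align}
 \lambda t\le\tau\big(J\,B[F]\big)\le\int|\kappa(s)|\int e^{u/\alpha'}\,|\tr J(u)M_s|\dd u\dd s .
\end{align}
Let $\mu_1\ge\mu_2\ge\dots$ be the singular values of $M_s$. Put $I_j=\{u:\operatorname{rank}P(u)\ge j\}$ and $t_j=\int_{I_j}e^u\dd u$, so that $\sum_jt_j=t$. The inner integral is at most
\begin{align}
 \sum_j\mu_j\int_{I_j}e^{u/\alpha'}\dd u\le\sum_j\mu_j\int_0^{t_j}x^{-1/\alpha}\dd x=\alpha'\sum_j\mu_jt_j^{1/\alpha'}\le\alpha'\,m(s)\,t^{1/\alpha'} .
\end{align}
Here we used von Neumann's trace inequality, then the substitution $x=e^u$ and the monotonicity of $x^{-1/\alpha}$, and finally H\"older's inequality. Thus $\lambda t^{1/\alpha}\le\alpha'\int|\kappa|m$, and we let $u_0\to\infty$.
\end{proof}

To apply this to many copies we need some properties of the measures $\dd\nu_n(s)=\sqrt n\,m(s)^n\dd s$.

\begin{lemma}\label{lem:m}
The following statements hold.
\begin{enumerate}
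\item (Local decay) The function $m$ is $\Gamma$-periodic with $m(0)=1$. There are $\delta,c_1>0$ such that $m(s)\le e^{-c_1s^2}$ for $|s|\le\delta$.
\item (Bounded mass) We have $\nu_n(I)\le C$ for all $n$ and all intervals $I$ of length one. The constant is uniform for $\alpha$ in compact subsets of $(1,\infty)$.
\item (Concentration) We have $\nu_n(I)\to0$ for every compact set $I$ disjoint from $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Periodicity follows from unitary invariance of the norm. The three-lines theorem for Schatten norms, see~\cite{beigi}, states that a bounded holomorphic matrix function $Z$ on the strip $0\le\operatorname{Re}z\le1$ obeys
$\|Z(1/\alpha)\|_\alpha\le\sup_t\|Z(it)\|_\infty^{1/\alpha'}\sup_t\|Z(1+it)\|_1^{1/\alpha}$.
For $Z(z)=\omega^{z/2}\sigma^{is}\omega^{z/2}$ it yields
\begin{align}
 m(s)\le\|\omega^{\frac12}\sigma^{is}\omega^{\frac12}\|_1^{1/\alpha}\le e^{-\Delta(s)^2/(2\alpha)},\qquad
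 \Delta(s)=\tfrac12\|\omega-\sigma^{is}\omega\sigma^{-is}\|_1. \label{eq:mDelta}
\end{align}
The trace norm in the middle is the fidelity of $\omega$ and $\sigma^{is}\omega\sigma^{-is}$, which is at most $\sqrt{1-\Delta(s)^2}$ by the Fuchs--van de Graaf inequality. Since $\Delta$ is continuous and vanishes only on $\Gamma$, this proves (3).

Next, $\Delta(s)\ge\frac12|s|\,\|[L,\omega]\|_1-s^2\|L\|_\infty^2$ by Taylor's formula. As $[L,\omega]\neq0$ and $\omega$ is continuous in $\alpha$, we get $\Delta(s)\ge c_2|s|$ for $|s|\le\delta$, with $c_2,\delta>0$ locally uniform in $\alpha$. This proves (1).

Finally, let $s_*$ minimize $\Delta$ on a closed interval $I$ of length $\delta$. For $s\in I$, unitary invariance and the triangle inequality give
\begin{align}
 c_2|s-s_*|\le\Delta(s-s_*)\le\Delta(s)+\Delta(s_*)\le2\Delta(s).
\end{align}
Hence $\nu_n(I)\le\int_\RR e^{-c_2^2s^2/(8\alpha)}\dd s$ by Equation~\eqref{eq:mDelta}, which implies (2).
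\end{proof}

Already at this point we gain a power of $n$ over the bound $E_\gamma\le\gamma^{1-\alpha}\tQ_\alpha$ used in~\cite{HT}.

\begin{corollary}\label{cor:uniform}
For all $n\geq 1$ and $\gamma>0$, we have
\begin{align}
 E_\gamma(\rho_n\|\sigma_n)\le C\,n^{-\alpha/2}\gamma^{1-\alpha}\tQ_\alpha^{\,n},
\end{align}
with $C$ uniform for $\alpha$ in compact subsets of $(1,\infty)$.
\end{corollary}
\begin{proof}
Apply Lemmas~\ref{lem:count} and~\ref{lem:weak} to $n$ copies with $\kappa=\widehat G/2\pi$. The integral $\int|\widehat G|\dd\nu_n$ is bounded by Lemma~\ref{lem:m}(2) and the exponential decay of $\widehat G$.
\end{proof}

\section{Beyond the regularized \Renyi divergence}\label{sec:main}

We first describe the constant in Equation~\eqref{eq:main-intro}. One factor depends only on $\alpha$ and $h$. It is
\begin{align}
 g=\EE\,G_\Gamma(U)^\alpha,\qquad G_\Gamma(x)=\sum_{s\in\Gamma}\widehat G(s)e^{isx}=
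 \begin{cases}\pi/\sin(\pi/\alpha)&h=0\\ h\sum_{k\in\ZZ}G(x+kh)&h>0,\end{cases}
\end{align}
where the second case is Poisson summation. In particular, $G_\Gamma$ is positive and bounded.

The other factor records how $L$ connects the eigenspaces of $\omega$. Let $p_1>p_2>\dots\ge0$ be the distinct eigenvalues of $\omega$, with projectors $\Pi_a$. For $q\in[0,1)$ put
\begin{align}
 v(q)=\sum_{a<b\,:\;p_b=q^\alpha p_a}(p_a-p_b)\tr(\Pi_aL\Pi_bL).
\end{align}
Let $q_1,\dots,q_N$ be the values of $q$ with $v(q)>0$, and write $v_j=v(q_j)$. We have $N\ge1$ because $[L,\omega]\ne0$. Define
\begin{align}
 c(\varphi)=\sum_{j=1}^Nv_j\frac{1-q_j^2}{|1-q_je^{i\varphi}|^2}.
\end{align}

\begin{lemma}\label{lem:factor}
For each $\eta\ge0$ there are $\Lambda_\eta>0$ and $1>r_1(\eta)\ge\dots\ge r_N(\eta)\ge0$, continuous in $\eta$, such that
\begin{align}
 c(\varphi)+\eta=\Lambda_\eta\prod_{j=1}^N\frac{|1-r_j(\eta)e^{i\varphi}|^2}{|1-q_je^{i\varphi}|^2}. \label{eq:factor}
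\end{align}
\end{lemma}
\begin{proof}
The left hand side is a rational function of $x=\cos\varphi$. It has a simple pole at $(q_j+q_j^{-1})/2>1$ for each $q_j\neq0$, and if there is no pole it is a positive constant. Otherwise it increases from $-\infty$ to $+\infty$ between consecutive poles, and from $-\infty$ to $\eta+v(0)$ after the last one. This gives one zero in each gap, and one more if $\eta+v(0)>0$. By the degree of the numerator there are no other zeros. Write each zero as $(r+r^{-1})/2$ with $0<r<1$ and fill up the list with $r=0$. Continuity follows from that of the roots of a polynomial, where a root tending to infinity corresponds to $r\to0$.
\end{proof}

With $\Lambda=\Lambda_0$ and $r_j=r_j(0)$, we can state the main result.

\begin{theorem}\label{thm:main}
Let $\rho\ll\sigma$ be non-commuting states and $\alpha>1$. Then, as $n\to\infty$,
\begin{align}
 D_\alpha(\rho^{\otimes n}\|\sigma^{\otimes n})=n\tD_\alpha(\rho\|\sigma)-\frac12\log n+\frac{\log C_\alpha}{\alpha-1}+o(1),
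\end{align}
where
\begin{align}
 C_\alpha=\frac{(\alpha-1)\,g}{(2\pi\Lambda)^{\alpha/2}}\sqrt{\frac{2\pi c(0)}{\alpha}}\;\prod_{j=1}^N\frac{1-q_j^\alpha}{1-r_j^\alpha}. \label{eq:C}
\end{align}
\end{theorem}

For qubits, and for pure $\rho$ in any dimension, we have $N=1$ and $r_1=0$. The constant then reads
\begin{align}
 C_\alpha=\frac{(\alpha-1)\,g}{\sqrt\alpha}\,\big(2\pi v_1(1-q_1^2)\big)^{\frac{1-\alpha}{2}}\,\frac{1-q_1^\alpha}{1-q_1}.
\end{align}
The order $\alpha=2$ allows an independent check. Equation~\eqref{eq:factor} at $\varphi=0$ and $\varphi=\pi$ gives $C_2=g/\sqrt{4\pi c(\pi)}$, where $g=\pi^2\sum_{s\in\Gamma}\cosh^{-2}(\pi s)$. On the other hand, the formula $Q_2=\int_0^\infty\tr(\rho(\sigma+t)^{-1})^2\dd t$ from~\cite{HT}, written in an eigenbasis of $\sigma$, shows that $Q_2(\rho_n\|\sigma_n)/\tQ_2^{\,n}$ is the mean of $x/(2\sinh\frac x2)$ along a symmetric random walk with $n$ steps. Each step has variance $\|[L,\omega^{1/2}]\|_2^2=2c(\pi)$, and the classical local limit theorem returns the same constant.

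Theorem~\ref{thm:main} follows from a statement about the integrand in Equation~\eqref{eq:Q}. Let $\bar L=\sum_a\Pi_aL\Pi_a$, and let $V\ge0$ be the variance of $K-\bar L$ in the state $\omega$. In Appendix~\ref{app:psi} we verify that $\psi$ is smooth, with derivatives at $\alpha$ given by
\begin{align}
 \alpha\psi'-\psi=D(\omega\|\sigma),\qquad \alpha^2\psi''=V+\frac{c(0)}\alpha>0. \label{eq:psi}
\end{align}
For $y\in\RR$ define
\begin{align}
 \cE_n(y)&=n^{\alpha/2}\,\gamma^{\alpha-1}\,\tQ_\alpha^{-n}\,E_\gamma(\rho_n\|\sigma_n)\quad\text{at}\quad\gamma=e^{n\psi'+y\sqrt n},\\
 \cE(y)&=\frac{C_\alpha}{\alpha(\alpha-1)}\,\frac{e^{-y^2/(2\psi'')}}{\sqrt{2\pi\psi''}} .
\end{align}
We call the pair $(\rho,\sigma)$ \emph{non-lattice at $\alpha$} if
\begin{align}
 |\tr\omega^{1-is}\sigma^{is}|<1\qquad\text{for all }s\in\Gamma\setminus\{0\}. \label{eq:NL}
\end{align}
This is automatic if $h=0$. For a qubit with $\rho>0$ it says that $\frac1h\log\frac{p_1}{p_2}$ is irrational.

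\begin{theorem}\label{thm:local}
Let $\rho\ll\sigma$ be non-commuting states, $\alpha>1$, and $y_n\to y$ a convergent real sequence.
\begin{enumerate}
\item (Tail bound) For all sufficiently large $n$ and all $x\in\RR$, we have $\cE_n(x)\le Ce^{-|x|}$.
\item (Averaged limit) We have $\EE\,\cE_n\big(y_n+\frac{U}{\alpha\sqrt n}\big)\to\cE(y)$.
\item (Pointwise limit) If the pair is non-lattice at $\alpha$, then $\cE_n(y_n)\to\cE(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substituting $\gamma=e^{n\psi'+y\sqrt n}$ in Equation~\eqref{eq:Q} and using translation invariance, we get
\begin{align}
 n^{\frac{\alpha-1}2}\,\tQ_\alpha^{-n}\,Q_\alpha(\rho_n\|\sigma_n)=\alpha(\alpha-1)\int_\RR\cE_n(y)\dd y=\alpha(\alpha-1)\int_\RR\EE\,\cE_n\Big(y+\frac U{\alpha\sqrt n}\Big)\dd y .
\end{align}
By Theorem~\ref{thm:local}(1), (2) and dominated convergence, this tends to $\alpha(\alpha-1)\int\cE=C_\alpha$.
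\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

After the tail bound, we treat (2) and (3) together. We replace the narrow window $G$ by a Gaussian window of width $\sqrt{\eta n}$, pass to the limit $n\to\infty$ at fixed $\eta$, and finally let $\eta\to0$.

\subsubsection{The tail bound}

Apply Corollary~\ref{cor:uniform} at the orders $\alpha_\pm=\alpha\pm n^{-1/2}$. For large $n$ this gives
\begin{align}
 \cE_n(x)\le C\,n^{\mp\frac1{2\sqrt n}}\exp\Big(n\psi(\alpha_\pm)-n\psi(\alpha)\mp\sqrt n\,\psi'(\alpha)\Big)\,e^{\mp x}.
\end{align}
The factor in front of $e^{\mp x}$ is bounded by Taylor's formula, which proves (1).

\subsubsection{Widening the window}

Let $\xi=U$ in case (2) and $\xi=0$ in case (3), and put
\begin{align}
 \ell=nD(\omega\|\sigma)+\alpha y_n\sqrt n+\frac\alpha2\log n+\xi,\qquad Z_n=B_n\big[\sqrt n\,G(\,\cdot\,+\ell)\big].
\end{align}
For $\gamma=e^{n\psi'+y_n\sqrt n+\xi/\alpha}$ and $\lambda=\gamma\tQ_\alpha^{-n/\alpha}$, Equation~\eqref{eq:psi} gives $\ell=\alpha\log(\sqrt n\lambda)$. Hence Lemma~\ref{lem:count} and Equation~\eqref{eq:shift} show that
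\begin{align}
 \EE\,\cE_n\Big(y_n+\frac{\xi}{\alpha\sqrt n}\Big)=d_{Z_n}(1). \label{eq:goal}
\end{align}
For $\eta>0$ let $F_\eta(x)=(2\pi\eta)^{-1/2}e^{-x^2/(2\eta)}$, and define
\begin{align}
 G_{n,\eta}(x)=G_\Gamma(x)\,F_\eta(x/\sqrt n),\qquad X_n=B_n\big[G_{n,\eta}(\,\cdot\,+\ell)\big].
\end{align}

\begin{lemma}\label{lem:smooth}
For all $\eta,\epsilon>0$, we have $\limsup_{n}d_{Z_n-X_n}(\epsilon)\le(C\eta/\epsilon)^\alpha$.
\end{lemma}
\begin{proof}
With $\delta$ from Lemma~\ref{lem:m}, we can write $\sqrt nG(x)-G_{n,\eta}(x)=\frac{\sqrt n}{2\pi}\int(\kappa_1+\kappa_2)(s)e^{isx}\dd s$, where
\begin{align}
 \kappa_1(s)&=\widehat G(s)-\sum_{s_0\in\Gamma}\widehat G(s_0)\,\mathbf 1_{|s-s_0|\le\delta},\\
 \kappa_2(s)&=\sum_{s_0\in\Gamma}\widehat G(s_0)\Big(\mathbf 1_{|s-s_0|\le\delta}-e^{-\eta n(s-s_0)^2/2}\Big).
\end{align}
The shift by $\ell$ only multiplies these kernels by a phase. By Lemma~\ref{lem:weak}, it thus suffices to show that $\limsup_n\int(|\kappa_1|+|\kappa_2|)\dd\nu_n\le C\eta$.

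By Lemma~\ref{lem:m}(1), distinct points of $\Gamma$ are more than $\delta$ apart. So $\kappa_1$ is continuous and zero at each point of $\Gamma$. It is also independent of $n$ and decays exponentially. By Lemma~\ref{lem:m}(2), large $|s|$ and a small neighbourhood of $\Gamma$ contribute arbitrarily little to $\int|\kappa_1|\dd\nu_n$, uniformly in $n$. The rest tends to zero by Lemma~\ref{lem:m}(3). For $\kappa_2$, we use Lemma~\ref{lem:m}(1) and $m\le1$, and rescale $s$ by $\sqrt n$, to get
\begin{align}
 \int|\kappa_2|\dd\nu_n\le\sum_{s_0\in\Gamma}|\widehat G(s_0)|\left(\frac\eta2\int_\RR s^2e^{-c_1s^2}\dd s+\int_{|s|>\delta\sqrt n}e^{-\eta s^2/2}\dd s\right)\le C\eta+o(1).
\end{align}
This completes the proof.
\end{proof}

\subsubsection{The Gaussian model}

Take $N$ bosonic modes with annihilation operators $\hat a_j$ and number operators $\hat n_j=\hat a_j^\dagger\hat a_j$. Define
\begin{align}
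 W=\bigotimes_{j=1}^Nq_j^{\hat n_j},\qquad\Omega=W^\alpha\prod_{j=1}^N(1-q_j^\alpha),\qquad\Xi=\sum_{j=1}^N\sqrt{v_j}\,(\hat a_j+\hat a_j^\dagger),
\end{align}
where $0^{\hat n}$ is the vacuum projector. Then $\Omega$ is a thermal state.

We need the standard Wick formula for a single mode with $\Xi=\sqrt v(\hat a+\hat a^\dagger)$. Let $x_1,\dots,x_k$ lie in the closed unit disc and suppose that their product $x$ has $|x|<1$. Then
\begin{align}
 \tr\big(x_k^{\hat n}e^{is_1\Xi}x_1^{\hat n}e^{is_2\Xi}\cdots x_{k-1}^{\hat n}e^{is_k\Xi}\big)
 =\frac1{1-x}\exp\bigg(-\frac v{1-x}\Big[\frac{1+x}2\sum_ls_l^2+\sum_{l<l'}s_ls_{l'}(x_{ll'}+x'_{ll'})\Big]\bigg), \label{eq:wick}
\end{align}
where $x_{ll'}=x_l\cdots x_{l'-1}$ and $x'_{ll'}$ is the product of the remaining factors of $x$. To see this for $x\neq0$, move all factors $x_l^{\hat n}$ to the left, normal order, and use $\tr(x^{\hat n}e^{z\hat a^\dagger}e^{z'\hat a})=(1-x)^{-1}e^{zz'x/(1-x)}$. The case $x=0$ follows by continuity. For $N$ modes the trace is a product of such expressions.

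\begin{lemma}\label{lem:gauss}
For $\eta>0$ and $x\in\RR$, we have
\begin{align}
 \tr\Big(\Omega^{\frac1{2\alpha}}F_\eta(\Xi+x)\,\Omega^{\frac1{2\alpha}}\Big)^\alpha
 =(2\pi\Lambda_\eta)^{-\alpha/2}\exp\Big(-\frac{\alpha x^2}{2(c(0)+\eta)}\Big)\prod_{j=1}^N\frac{1-q_j^\alpha}{1-r_j(\eta)^\alpha}.
\end{align}
\end{lemma}
\begin{proof}
We find the spectrum of the positive trace class operator $M=W^{1/2}F_\eta(\Xi+x)W^{1/2}$ from its integer moments. Inserting the Fourier integral of $F_\eta$ and using Equation~\eqref{eq:wick},
\begin{align}
 \tr M^k=\prod_j\frac1{1-q_j^k}\int_{\RR^k}\exp\Big(ix\sum_ls_l-\frac12s^T(\Sigma+\eta)s\Big)\frac{\dd s}{(2\pi)^k},\qquad
 \Sigma_{ll'}=\sum_jv_j\frac{q_j^{|l-l'|}+q_j^{k-|l-l'|}}{1-q_j^k},
\end{align}
with $0^0=1$. The matrix $\Sigma$ is circulant. Its eigenvalues are $c(2\pi l/k)$ for $0\le l<k$, and the constant vector belongs to $c(0)$. Since $\prod_l(1-re^{2\pi il/k})=1-r^k$, Lemma~\ref{lem:factor} gives
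\begin{align}
 \det(\Sigma+\eta)=\Lambda_\eta^k\prod_j\Big(\frac{1-r_j(\eta)^k}{1-q_j^k}\Big)^2 .
\end{align}
Evaluating the Gaussian integral, we obtain for every $k\ge1$
\begin{align}
 \tr M^k=\beta^k\prod_j\frac{1}{1-r_j(\eta)^k},\qquad\beta=(2\pi\Lambda_\eta)^{-1/2}\exp\Big(-\frac{x^2}{2(c(0)+\eta)}\Big).
\end{align}
These are the power sums of the numbers $\beta\prod_jr_j(\eta)^{n_j}$, where $n_1,\dots,n_N$ range over the non-negative integers. A summable family of positive numbers is determined by its power sums. Hence the non-zero numbers in this list are the non-zero eigenvalues of $M$, and summing their $\alpha$-th powers gives the claim.
\end{proof}

Let $\zeta$ be a centred normal variable with variance $V$, independent of $U$. The limiting family is
\begin{align}
 X_\infty(u)=e^{-u/\alpha}\,\Omega^{\frac1{2\alpha}}S_\infty\Omega^{\frac1{2\alpha}},\qquad S_\infty=G_\Gamma(U)\,F_\eta(\Xi+\zeta+\alpha y).
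\end{align}
By Equation~\eqref{eq:hom} and Lemma~\ref{lem:gauss}, we have $d_{X_\infty}(\lambda)=\lambda^{-\alpha}\cE^\eta(y)$ with
\begin{align}
 \cE^\eta(y)=\frac{g}{(2\pi\Lambda_\eta)^{\alpha/2}}\prod_j\frac{1-q_j^\alpha}{1-r_j(\eta)^\alpha}\;\EE\exp\Big(-\frac{\alpha(\zeta+\alpha y)^2}{2(c(0)+\eta)}\Big).
\end{align}
At $\eta=0$ the expectation equals $\sqrt{c(0)/(\alpha^3\psi'')}\,e^{-y^2/(2\psi'')}$ by Equation~\eqref{eq:psi}. Comparing with Equation~\eqref{eq:C}, we conclude that
\begin{align}
 \lim_{\eta\to0}\cE^\eta(y)=\cE(y). \label{eq:eta}
\end{align}

\subsubsection{Convergence to the model}

\begin{lemma}\label{lem:clt}
In both cases (2) and (3), and for all $\eta,\lambda>0$, we have $d_{X_n}(\lambda)\to\lambda^{-\alpha}\cE^\eta(y)$.
\end{lemma}
\begin{proof}
We first truncate, so that the method of moments applies. Put
\begin{align}
 S_n(u)=G_{n,\eta}(L_n-u+\ell),\qquad w_n(u)=e^{-u/\alpha}\omega_n^{1/\alpha},\qquad w_\infty(u)=e^{-u/\alpha}\Omega^{1/\alpha}.
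\end{align}
For all $n\le\infty$ we have $0\le S_n\le b$ with $b=\sup G_\Gamma\cdot\sup F_\eta$, and $X_n$ has the same non-zero eigenvalues as $S_n^{1/2}w_nS_n^{1/2}$. Given $0<\epsilon<1$, choose a smooth function $f$ with compact support in $(0,\infty)$ such that $0\le f(x)\le x$ everywhere and $f(x)=x$ on $[\epsilon,1/\epsilon]$. Let $Y_n=S_n^{1/2}f(w_n)S_n^{1/2}$. By Equation~\eqref{eq:hom}, $d_{w_n-f(w_n)}(\epsilon)\le d_{w_n}(1/\epsilon)=\epsilon^\alpha$. With Equation~\eqref{eq:fan} this gives, for $n\le\infty$ and $\lambda>b\epsilon$,
\begin{align}
 d_{Y_n}(\lambda)\le d_{X_n}(\lambda)\le d_{Y_n}(\lambda-b\epsilon)+\epsilon^\alpha. \label{eq:trunc}
\end{align}
We claim that
\begin{align}
 \tau(Y_n^k)\to\tau(Y_\infty^k)\qquad\text{for all integers }k\ge1. \label{eq:moments}
\end{align}
These are the moments of the finite measures $I\mapsto\tau(Y_n\mathbf 1_I(Y_n))$, which live on the fixed interval $[0,b\sup f]$. The claim therefore implies their weak convergence, and so $d_{Y_n}\to d_{Y_\infty}$ at all but countably many points of $(0,\infty)$. By Equation~\eqref{eq:trunc}, for small $\epsilon$ all limit points of $d_{X_n}(\lambda)$ then lie between $d_{X_\infty}(\lambda+2b\epsilon)-\epsilon^\alpha$ and $d_{X_\infty}(\lambda-2b\epsilon)+\epsilon^\alpha$. The lemma follows as $\epsilon\to0$.

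It remains to prove Equation~\eqref{eq:moments}. Write $f(e^{x/\alpha})=\int\phi(t)e^{itx}\dd t$ with a Schwartz function $\phi$, and let $\chi(\theta)=\int e^{(1-i\theta)u}f(e^{-u/\alpha})\dd u$, which is bounded and continuous. The spectral theorem gives
\begin{align}
 f(w_n(u))=\int\phi(t)e^{-itu}\omega_n^{it}\dd t,\qquad\int e^{(1-i\theta)u}f(w_n(u))\dd u=\chi(\theta)\,\omega_n^{1-i\theta}, \label{eq:f}
\end{align}
and likewise for $w_\infty$ and $\Omega$. Expand also $G_\Gamma(x)^k=\sum_{s_0\in\Gamma}g_k(s_0)e^{is_0x}$. The coefficients are absolutely summable and $g_k(0)=\EE\,G_\Gamma(U)^k$.

The operator $G_\Gamma(L_n-u+\ell)$ commutes with $\omega_n$ by the definition of $\Gamma$, so its $k$ occurrences in $\tau(Y_n^k)=\tau((f(w_n)S_n)^k)$ can be collected. We insert the Fourier integrals for all $k$ factors $F_\eta$ and for all factors $f(w_n)$ but the first. The first factor makes the integral over $u$ absolutely convergent, and we evaluate it with the second identity in Equation~\eqref{eq:f}. The result is
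\begin{align}
 \tau(Y_n^k)&=\sum_{s_0\in\Gamma}g_k(s_0)\int\chi(\theta)\;\EE\big[e^{i\ell(s_0+\bar s/\sqrt n)}\big]\;(z_n)^n\dd\mu(s,t), \label{eq:expansion}\\
 z_n&=\tr\Big(\omega^{1-i\theta}\sigma^{is_0}\sigma^{is_1/\sqrt n}\omega^{it_1}\sigma^{is_2/\sqrt n}\cdots\omega^{it_{k-1}}\sigma^{is_k/\sqrt n}\Big).
\end{align}
Here $\bar s=s_1+\dots+s_k$, $\bar t=t_1+\dots+t_{k-1}$, $\theta=s_0+\bar t+\bar s/\sqrt n$, and $\mu$ is the finite complex measure with density $(2\pi)^{-k}\prod_{l=1}^ke^{-\eta s_l^2/2}\prod_{l=1}^{k-1}\phi(t_l)$. Since $|z_n|\le1$, we may take the limit under the sum and the integral.

The terms with $s_0\ne0$ vanish in the limit. In case (3) this is because $z_n\to\tr\omega^{1-is_0}\sigma^{is_0}$, which has modulus below one. In case (2) it is because $\EE\,e^{iU(s_0+\bar s/\sqrt n)}\to\EE\,e^{iUs_0}=0$.

For $s_0=0$ we expand $z_n$ to second order. Splitting $L$ into the blocks $\Pi_aL\Pi_b$ gives
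\begin{align}
 \tr\omega L^2&=\tr\omega\bar L^2+V_1,& V_1&=\sum_jv_j\frac{1+q_j^\alpha}{1-q_j^\alpha},\\
 \tr\omega^{1-it}L\omega^{it}L&=\tr\omega\bar L^2+V_2(t),& V_2(t)&=\sum_{j:\,q_j>0}v_j\frac{q_j^{i\alpha t}+q_j^{\alpha-i\alpha t}}{1-q_j^\alpha}.
\end{align}
Moreover, $\tr\omega KL=\tr\omega K\bar L$ and $\tr\omega(K-\bar L)=D(\omega\|\sigma)$. We therefore find
\begin{align}
 z_n&=1-\frac{i\bar s}{\sqrt n}D(\omega\|\sigma)-\frac1{2n}\Big(\bar s^2\tr\omega(K-\bar L)^2+\Upsilon\Big)+O(n^{-3/2}),\\
 \Upsilon&=V_1\sum_{l=1}^ks_l^2+2\sum_{1\le l<l'\le k}s_ls_{l'}V_2(t_l+\dots+t_{l'-1}).
\end{align}
In the $n$-th power, the linear term cancels against the leading term of $\ell$. Hence
\begin{align}
 \lim_{n\to\infty}\tau(Y_n^k)=g_k(0)\int\chi(\bar t)\,e^{i\alpha y\bar s-V\bar s^2/2}\,e^{-\Upsilon/2}\dd\mu(s,t). \label{eq:limit}
\end{align}
In the model, the steps that led to Equation~\eqref{eq:expansion} give
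\begin{align}
 \tau(Y_\infty^k)=g_k(0)\int\chi(\bar t)\;\EE\big[e^{i\bar s(\zeta+\alpha y)}\big]\tr\big(\Omega^{1-i\bar t}e^{is_1\Xi}\Omega^{it_1}\cdots\Omega^{it_{k-1}}e^{is_k\Xi}\big)\dd\mu(s,t).
\end{align}
Apply Equation~\eqref{eq:wick} to mode $j$ with $x_l=q_j^{i\alpha t_l}$ for $l<k$ and $x_k=q_j^{\alpha(1-i\bar t)}$, or with all $x_l=0$ if $q_j=0$. This shows that the trace equals $e^{-\Upsilon/2}$. The expression thus agrees with Equation~\eqref{eq:limit}, which proves Equation~\eqref{eq:moments}.
\end{proof}

\subsubsection{Removing the smoothing}

For $0<\epsilon<1$, Equation~\eqref{eq:fan} gives
\begin{align}
 d_{X_n}(1+\epsilon)-d_{Z_n-X_n}(\epsilon)\le d_{Z_n}(1)\le d_{X_n}(1-\epsilon)+d_{Z_n-X_n}(\epsilon).
\end{align}
By Lemmas~\ref{lem:smooth} and~\ref{lem:clt}, all limit points of $d_{Z_n}(1)$ lie between the two numbers $(1\pm\epsilon)^{-\alpha}\cE^\eta(y)\mp(C\eta/\epsilon)^\alpha$. We let $\eta\to0$, using Equation~\eqref{eq:eta}, and then $\epsilon\to0$. This yields $d_{Z_n}(1)\to\cE(y)$. In view of Equation~\eqref{eq:goal}, statements (2) and (3) follow. \qed

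\section{Applications}\label{sec:apps}

\subsection{The prefactor in the strong converse regime}

For a rate $R>0$, consider the optimal success probability
\begin{align}
 P_n(R)=\max\big\{\tr T\rho_n\;:\;0\le T\le 1,\ \tr T\sigma_n\le e^{-nR}\big\}.
\end{align}
By~\cite{MO}, $-\frac1n\log P_n(R)$ tends to $\sup_{\alpha>1}\frac{\alpha-1}\alpha(R-\tD_\alpha(\rho\|\sigma))$. The stationarity condition is $R=\alpha\psi'-\psi$. By Equation~\eqref{eq:psi}, the right hand side is strictly increasing in $\alpha$, and it starts from $D(\rho\|\sigma)$ at $\alpha=1$. The next corollary therefore covers every rate for which the supremum is attained at some $\alpha\in(1,\infty)$.

\begin{corollary}\label{cor:sc}
Let $\rho\ll\sigma$ be non-commuting states, $\alpha>1$ and $R=\alpha\psi'(\alpha)-\psi(\alpha)$. Put
\begin{align}
 b_n=n^{-1/2}\exp\Big(-n\,\frac{\alpha-1}\alpha\big(R-\tD_\alpha(\rho\|\sigma)\big)\Big).
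\end{align}
Then $P_n(R)=\Theta(b_n)$. If the pair is non-lattice at $\alpha$, then
\begin{align}
 \lim_{n\to\infty}\frac{P_n(R)}{b_n}=\frac\alpha{\alpha-1}\left(\frac{C_\alpha}{\alpha\sqrt{2\pi\psi''(\alpha)}}\right)^{1/\alpha}.
\end{align}
\end{corollary}
\begin{proof}
Lagrange duality gives $P_n(R)=\inf_{\gamma>0}\big(E_\gamma(\rho_n\|\sigma_n)+\gamma e^{-nR}\big)$. Substitute $\gamma=x\,n^{-1/2}e^{n\psi'}$, so that $\gamma e^{-nR}=xb_n$. Then
\begin{align}
 \frac{P_n(R)}{b_n}=\inf_{x>0}\big(f_n(x)+x\big),\qquad f_n(x)=\frac{E_\gamma(\rho_n\|\sigma_n)}{b_n}=x^{1-\alpha}\,\cE_n\Big(\frac{\log x-\frac12\log n}{\sqrt n}\Big).
\end{align}
The functions $f_n$ are convex and non-increasing, because $\gamma\mapsto E_\gamma$ is. Hence the infimum lies between $\min\{1,f_n(1)\}$ and $1+f_n(1)$. Theorem~\ref{thm:local}(1) bounds $f_n(1)$ from above. Monotonicity of $E_\gamma$ also gives $\cE_n(y+\frac U{\alpha\sqrt n})\le e^h\cE_n(y)$, so Theorem~\ref{thm:local}(2) yields $\liminf_nf_n(1)\ge e^{-h}\cE(0)>0$. This proves the first claim.

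In the non-lattice case, $f_n(x)+x$ converges pointwise to $\cE(0)x^{1-\alpha}+x$, which diverges at both ends of $(0,\infty)$. By convexity the infima converge as well. The minimum of the limit is $\alpha'\big((\alpha-1)\cE(0)\big)^{1/\alpha}$, which is the stated constant.
\end{proof}

\subsection{The measured \Renyi divergence}

The measured \Renyi divergence $\check D_\alpha=\frac1{\alpha-1}\log\check Q_\alpha$ is the supremum of the classical \Renyi divergence over all measurements. For $\alpha>1$ it also regularizes to $\tD_\alpha$~\cite{MO}. We can now say how fast.

\begin{corollary}
Let $\rho\ll\sigma$ be non-commuting states and $\alpha>1$. Then
\begin{align}
 \check D_\alpha(\rho_n\|\sigma_n)=n\tD_\alpha(\rho\|\sigma)-\frac12\log n+O(1).
\end{align}
\end{corollary}
\begin{proof}
Data processing gives $\check D_\alpha\le D_\alpha$~\cite{HT}, so the upper bound follows from Theorem~\ref{thm:main}. The lower bound is a variant of the pinching argument. For $k\in\ZZ$ let $T_k$ be the spectral projector of $L_n$ for $[k,k+1)$. Measure in a basis made of eigenbases of the blocks $T_k\rho_nT_k$. Then
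\begin{align}
 \check Q_\alpha(\rho_n\|\sigma_n)\ge\sum_ke^{(k+1)(1-\alpha)}\|T_k\rho_nT_k\|_\alpha^\alpha
 \ge e^{1-\alpha}\sum_k\|T_kA^{\otimes n}T_k\|_\alpha^\alpha
 =e^{1-\alpha}\tQ_\alpha^{\,n}\sum_k\big\|\omega_n^{\frac1{2\alpha}}T_k\,\omega_n^{\frac1{2\alpha}}\big\|_\alpha^\alpha,
\end{align}
where the two inequalities use $\sigma_n\le e^{k+1}$ and $\sigma_n\ge e^k$ on the range of $T_k$. By H\"older's inequality, the last norm is at least $\tr\omega_nT_k$. By Chebyshev's inequality, $O(\sqrt n)$ values of $k$ carry at least half of this probability distribution. Hence $\sum_k(\tr\omega_nT_k)^\alpha\ge n^{(1-\alpha)/2}/C$, which concludes the proof.
\end{proof}

\section{Conclusions}

We determined the \Renyi divergence of Hirche and Tomamichel on tensor powers up to $o(1)$, for all $\alpha>1$ and all finite-dimensional pairs on which it is finite. Together with the result of~\cite{NBHWX} for $\alpha<1$, this refines both halves of their regularization theorem to constant order. The two halves behave differently: below $\alpha=1$ non-commutativity contributes a bounded term, while above it costs $\frac12\log n$. The same mechanism changes the polynomial prefactor in the strong converse regime.

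Some questions remain open. When condition~\eqref{eq:NL} fails, Theorem~\ref{thm:main} still holds, but we determined $E_\gamma$ and $P_n(R)$ only up to constant factors. We expect an oscillating factor there, as for lattice distributions. Our proof gives no rate for the $o(1)$ term and is not uniform as the states approach a commuting pair, so the crossover between the prefactors $n^{-1/2}$ and $n^{-1/(2\alpha)}$ is still to be described. Finally, we do not know whether the bounded term for the measured \Renyi divergence converges.

\appendix

\section{Appendix: Derivatives of $\psi$}\label{app:psi}

Here we prove Equation~\eqref{eq:psi}. Define
\begin{align}
 \Psi(t,\epsilon)=\tr\big(\omega^{\frac1{2\alpha}}\sigma^\epsilon\omega^{\frac1{2\alpha}}\big)^{\alpha+t}.
\end{align}
The operator in brackets is positive definite on the fixed support of $\omega$, so $\Psi$ is smooth. From the definition of $\tQ_\alpha$,
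\begin{align}
 \psi(\alpha+t)=\Big(1+\frac t\alpha\Big)\psi(\alpha)+\log\Psi(t,\epsilon(t)),\qquad\epsilon(t)=\frac1{\alpha+t}-\frac1\alpha=-\frac t{\alpha^2}+\frac{t^2}{\alpha^3}+O(t^3). \label{eq:Psi}
\end{align}
At the origin we have $\Psi=1$ and
\begin{align}
 \partial_t\Psi=\frac{\tr\omega K}\alpha,\qquad\partial_t^2\Psi=\frac{\tr\omega K^2}{\alpha^2},\qquad\partial_\epsilon\Psi=\alpha\tr\omega\bar L,\qquad\partial_t\partial_\epsilon\Psi=\tr\omega\bar L+\tr\omega K\bar L.
\end{align}
With $x_a=p_a^{1/\alpha}$, the divided difference formula for the second derivative of a trace function gives
\begin{align}
 \partial_\epsilon^2\Psi=\alpha\tr\omega L^2+\alpha\sum_{a,b\,:\;x_a,x_b>0}x_ax_b\frac{x_a^{\alpha-1}-x_b^{\alpha-1}}{x_a-x_b}\tr(\Pi_aL\Pi_bL)=\alpha^2\tr\omega\bar L^2+\alpha\,c(0),
\end{align}
where the quotient is read as $(\alpha-1)x_a^{\alpha-2}$ for $a=b$. In the second equality we collected the terms $(a,b)$ and $(b,a)$ using
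\begin{align}
 x_a^\alpha+x_b^\alpha+2x_ax_b\frac{x_a^{\alpha-1}-x_b^{\alpha-1}}{x_a-x_b}=(p_a-p_b)\frac{x_a+x_b}{x_a-x_b}\qquad\text{for }x_a>x_b\ge0.
\end{align}
Altogether,
\begin{align}
 \Psi(t,\epsilon(t))=1+\frac t\alpha D(\omega\|\sigma)+\frac{t^2}{2\alpha^2}\Big(\tr\omega(K-\bar L)^2+\frac{c(0)}\alpha\Big)+O(t^3).
\end{align}
Inserting this into Equation~\eqref{eq:Psi} gives Equation~\eqref{eq:psi}.

\end{document}
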